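\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\osc}{osc}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title[A short proof of sparse bounds]{A short proof of the sparse bounds
for maximal rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_\Omega^\ast$ be the maximally truncated singular integral with
mean-zero angular kernel $\Omega$. We give a short proof of Wu's theorem
that $T_\Omega^\ast$ has a $(1,p)$-sparse bound with constant $O(p')$, for
$1<p<\infty$ when $\Omega\in L^\infty(S^{d-1})$, and for $q'\leq p<\infty$
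when $\Omega\in L^{q,1}\log L(S^{d-1})$. One stopping-time argument covers
both cases. It rests on an $L^2$ estimate for the local oscillation of the
dyadic pieces of the operator, and on an elementary inequality for maximal
partial sums, obtained by joining the partial sums into a Lipschitz path.
The only result on singular integrals that we assume is the
$L^2$-boundedness of $T_\Omega^\ast$, due to Calder\'on and Zygmund.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\geq1$, and write $\sigma$ for the uniform probability measure on
$S^{d-1}$. A function $\Omega\in L^1(S^{d-1})$ with $\int\Omega\,d\sigma=0$
determines the operators
\[
  T_{\Omega,\varepsilon}f(x)
  :=\int_{|y|>\varepsilon}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\,dy,
  \qquad
  T_\Omega^\ast f:=\sup_{\varepsilon>0}|T_{\Omega,\varepsilon}f|,
\]
and the principal value $T_\Omega=\lim_{\varepsilon\to0}T_{\Omega,\varepsilon}$.
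No smoothness of $\Omega$ is assumed.

For $\Omega\in L\log L$, Calder\'on and Zygmund \cite{CZ} proved that these
operators are bounded on $L^p$, $1<p<\infty$. The weak type $(1,1)$ of
$T_\Omega$ in all dimensions is due to Seeger \cite{Seeger}, after the work
in \cite{Christ,CR,Hofmann}. For $T_\Omega^\ast$ it was proved by Lai
\cite{Lai}. Bhojak and Shrivastava \cite{BS} simplified Lai's proof and
extended it to variation and jump operators.

Sparse bounds of type $(1,p)$ for $T_\Omega$ were found by Conde-Alonso,
Culiuc, Di Plinio, and Ou \cite{CCDO}, and Lerner \cite{Lerner} gave a
second proof for bounded kernels. For $T_\Omega^\ast$, Di Plinio,
Hyt\"onen, and Li \cite{DHL} obtained $(p,p)$ bounds for every $p>1$, and Wu
\cite{Wu} lowered the first exponent to $1$. Chen and Lu \cite{CL} have
since allowed polynomial phases in the kernel. The purpose of this paper is
to give a simpler proof of Wu's theorem.

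A family $\mathcal S$ of cubes is \emph{$1/2$-sparse} if there are pairwise
disjoint measurable sets $E_Q\subset Q$, $Q\in\mathcal S$, with
$|E_Q|\geq|Q|/2$. Put
\[
  \langle f\rangle_{p,Q}:=\Bigl(\frac1{|Q|}\int_Q|f|^p\Bigr)^{1/p},
  \qquad
  \Lambda_{\mathcal S,p}(f,g)
  :=\sum_{Q\in\mathcal S}|Q|\langle f\rangle_Q\langle g\rangle_{p,Q},
\]
where $\langle f\rangle_Q:=\langle f\rangle_{1,Q}$. Let
$\mu_\Omega(t):=\sigma\{|\Omega|>t\}$. For $\Omega\neq0$ we use the
Lorentz--Zygmund functional of \cite{Wu},
\[
  \|\Omega\|_{L^{q,1}\log L}
  :=q\int_0^\infty\log\Bigl(e+\frac{t}{L_q(\Omega)}\Bigr)
      \mu_\Omega(t)^{1/q}\,dt,
\]
where $L_q(\Omega):=q\int_0^\infty\mu_\Omega(t)^{1/q}\,dt$. Membership in
$L^{q,1}\log L$ means that both quantities are finite.

\begin{thm}[Wu \cite{Wu}]\label{thm:main}
Let $d\geq1$, let $\Omega\in L^1(S^{d-1})$ have mean zero, and let $f,g$ be
bounded and compactly supported.
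\begin{enumerate}
\item If $\Omega\in L^\infty$ and $1<p<\infty$, there is a $1/2$-sparse
family $\mathcal S$ with
\[
  \int_{\R^d}(T_\Omega^\ast f)\,|g|
  \leq C_d\,p'\,\|\Omega\|_\infty\,\Lambda_{\mathcal S,p}(f,g).
\]
\item If $\Omega\in L^{q,1}\log L$, $1<q<\infty$, and $q'\leq p<\infty$,
there is a $1/2$-sparse family $\mathcal S$ with
\[
  \int_{\R^d}(T_\Omega^\ast f)\,|g|
  \leq C_d\,p'\,\|\Omega\|_{L^{q,1}\log L}\,\Lambda_{\mathcal S,p}(f,g).
\]
\end{enumerate}
\end{thm}

In \cite{Wu} the constant in (2) may depend on $q$. A constant independent
of $q$ appears in \cite{CL}.

Wu verifies the testing conditions of the abstract sparse domination
principle in \cite{DHL}. The first condition is obtained by sorting cubes
into generations according to their overlap, applying the
Rademacher--Menshov inequality, and splitting the resulting signed sums into
four microlocal terms. These are handled by $L^1$, $L^2$, and $L^3$
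estimates, several of which are taken from \cite{Lai}. The second condition
uses a weak $L^r$ bound for $T_\Omega^\ast$ that is linear in $r$. Unbounded
kernels and sharp truncations then need further arguments. The proof in
\cite{CL} has the same framework. The weak-type argument in \cite{BS} avoids
the generations, but retains an overlap count, the Rademacher--Menshov
inequality, and Seeger's $L^1$ and $L^2$ estimates, combined by
interpolation.

Here these steps are replaced by Lemmas~\ref{lem:path} and~\ref{lem:osc}
and one stopping-time argument. Besides textbook real analysis, we quote
only the $L^2$ theorem of Calder\'on and Zygmund and the three lattice
theorem. In particular, no weak-type or sparse estimate for a singular
integral is assumed.

\medskip
\noindent\textit{Outline of the proof.}
Lemma~\ref{lem:osc} measures the oscillation of the piece of $T_\Omega u$
at scale $2^j$ over cubes of side $2^{j-s}$. The supremum over all scales
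has $L^2$ norm $O(2^{-s/3}\|u\|_2)$. We use this fact for both parts of a
Calder\'on--Zygmund decomposition. It shows that the large-scale
contribution of the good part is nearly constant on each stopping cube. By
duality, it also gives $L^2$ decay for any subcollection of the bad atoms,
and Lemma~\ref{lem:path} turns this into $L^1$ decay for the maximal
truncation. Decay in $L^1$ is enough: truncating $g$ and $\Omega$ at heights
depending on $s$ gives a series whose sum is $O(p')$.

Several ideas are borrowed. The sectors and frequency cones in
Lemma~\ref{lem:osc} are Seeger's \cite{Seeger}. Our formulation stays in
$L^2$, so the frequency cutoffs can be sharp and their kernels never have to
be estimated. Controlling maximal truncations through $L^2$ bounds for sums
over nested cubes goes back to Krause and Lacey \cite{KL}, and as in
\cite{BS} we form these sums by grouping whole atoms. Parametrizing a sum by
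accumulated mass, as in Lemma~\ref{lem:path}, is akin to the argument of
Christ and Kiselev \cite{CK}. The recursion is modelled on \cite{Lerner}.
The truncation of $g$ comes from \cite{Wu}, and that of $\Omega$ from
\cite{Seeger,CCDO}.

Section~\ref{sec:prelim} contains the preliminaries, including the
inequality for partial sums. Section~\ref{sec:osc} proves the oscillation
estimate, and Section~\ref{sec:sparse} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We first reduce the two hypotheses on $\Omega$ to a single one. We then
record two facts about nested cubes and prove the inequality for maximal
partial sums.

\subsection{Notation, dyadic kernels, and normalization}

Constants denoted by $C$ or implicit in $\lesssim$ depend only on $d$. Cubes
are half-open, and $3Q$ is the concentric triple of $Q$. The standard dyadic
grid is $\mathcal D$, and $Q\in\mathcal D$ has side length
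$\ell(Q)=2^{s_Q}$.

Fix a nonnegative $\psi\in C_c^\infty((\frac14,1))$ with
$\sum_{j\in\mathbb Z}\psi(2^{-j}t)=1$ for $t>0$. For
$\Phi\in L^1(S^{d-1})$, not necessarily of mean zero, set
\[
  K_j^\Phi(x):=\psi(2^{-j}|x|)\frac{\Phi(x/|x|)}{|x|^d}.
\]
This kernel vanishes unless $2^{j-2}<|x|<2^j$, and
\begin{equation}\label{eq:size}
  \|K_j^\Phi\|_{r}\lesssim2^{-jd/r'}\|\Phi\|_{r},
  \qquad1\leq r\leq\infty.
\end{equation}
If $u$ is bounded and compactly supported and
$2^{k-1}\leq\varepsilon<2^k$, the support condition gives
\begin{equation}\label{eq:sharp}
  \Bigl|T_{\Omega,\varepsilon}u-\sum_{j\geq k}K_j^\Omega*u\Bigr|
  \leq\bigl(K_k^{|\Omega|}+K_{k+1}^{|\Omega|}\bigr)*|u|.
\end{equation}

Both parts of Theorem~\ref{thm:main} are homogeneous in $\Omega$, so we may
assume that the norm of $\Omega$ on the right equals $1$. In either case,
\begin{equation}\label{eq:H}
  \int_1^\infty\mu_\Omega(t)^{1/p'}\log t\,dt\leq1.
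\end{equation}
In case (1) the integrand vanishes. In case (2) we have $L_q(\Omega)\leq1$
and $p'\leq q$, so $\log t\leq\log(e+t/L_q(\Omega))$ and
$\mu_\Omega^{1/p'}\leq\mu_\Omega^{1/q}$. From now on we assume only that
$1<p<\infty$ and that $\Omega$ has mean zero and satisfies \eqref{eq:H}.
Splitting the next integral at $t=e$, we find
\[
  \int|\Omega|\log^+|\Omega|\,d\sigma
  =\int_1^\infty(1+\log t)\mu_\Omega(t)\,dt\leq2e.
\]
The theorem of Calder\'on and Zygmund states that, for mean-zero $\Omega$,
the norm of $T_\Omega^\ast$ on $L^2$ is at most
$C(1+\int|\Omega|\log^+|\Omega|\,d\sigma)$; see \cite{CZ} and
\cite[Section~5.2]{Grafakos}. For $d=1$ this is the $L^2$ bound for the
maximal Hilbert transform. Thus
\begin{equation}\label{eq:L2}
  \|\Omega\|_1+\|T_\Omega^\ast\|_{L^2\to L^2}\lesssim1.
\end{equation}

\subsection{Nested cube families}

Call a family of cubes \emph{nested} if any two members that meet are
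comparable by inclusion. By the three lattice theorem
\cite[Theorem~3.1]{LN}, the family $\{3R:R\in\mathcal D\}$ can be
partitioned into $3^d$ nested families. The following standard consequence
(compare \cite[Section~6]{LN}) serves only to obtain the sparseness constant
$1/2$.

\begin{lem}\label{lem:split}
If $\mathcal P\subset\mathcal D$ is $1/2$-sparse and has bounded side
lengths, then $\{3P:P\in\mathcal P\}$ is a union of $4\cdot9^d$ families
that are $1/2$-sparse.
\end{lem}

\begin{proof}
Let $\mathcal N$ be one of the $3^d$ nested parts of
$\{3P:P\in\mathcal P\}$, and put $N=4\cdot3^d$. For $R\in\mathcal N$, the
members of $\mathcal N$ contained in $R$ have total measure at most
$2\cdot3^d|R|$, because $\mathcal P$ is sparse. So the set $E_R'$ of points
of $R$ lying in at most $N$ of them has measure at least $|R|/2$. Classify
the cubes of $\mathcal N$ by their number of ancestors in $\mathcal N$,
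modulo $N$. If $R'\subsetneq R$ are in the same class, the chain from $R'$
to $R$ has at least $N+1$ members, so $R'\cap E_R'=\emptyset$. Hence the
sets $E_R'$ are disjoint within each class.
\end{proof}

\subsection{An inequality for maximal partial sums}

The next lemma involves the total size of the summands, but neither their
number nor the overlap of their supports.

\begin{lem}\label{lem:path}
Let $\mathcal N$ be a finite nested family of cubes. For $R\in\mathcal N$,
let $F_R$ be a measurable function with $|F_R|\leq a_R\one_R$, where
$0\leq a_R<\infty$. Suppose that $\|\sum_Rc_RF_R\|_2\leq\beta$ for all
constants $c_R\in[0,1]$, and set
\[
  F^\ast:=\sup_{\rho>0}\Bigl|\sum_{\ell(R)\geq\rho}F_R\Bigr|.
\]
Then, for every set $E$ of finite measure,
\[
  \int_EF^\ast\leq(3\beta^2)^{1/3}\Bigl(|E|+\sum_Ra_R|R|\Bigr)^{2/3}.
\]
\end{lem}

\begin{proof}
Discard the cubes with $a_R=0$. Put $A:=\sum_Ra_R\one_R$, and for $t\geq0$
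define
\[
  t_R:=\sum_{R'\supsetneq R}a_{R'},
  \qquad I_R:=[t_R,t_R+a_R),
  \qquad G_t:=\sum_R\frac{|I_R\cap[0,t]|}{a_R}F_R.
\]
The coefficients of $G_t$ are constants in $[0,1]$, so $\|G_t\|_2\leq\beta$.

Fix $x$. The cubes containing $x$ form a chain
$R_1\supsetneq\dots\supsetneq R_n$, and $I_{R_1},\dots,I_{R_n}$ are
consecutive intervals that partition $[0,A(x))$. Thus $t\mapsto G_t(x)$ is a
$1$-Lipschitz path that starts at $0$ and visits every partial sum
$F_{R_1}(x)+\dots+F_{R_i}(x)$ by time $A(x)$. Choose $t_0\leq A(x)$ with
$|G_{t_0}(x)|=F^\ast(x)$. Then $t_0\geq F^\ast(x)$, and
$|G_{t_0-t}(x)|\geq F^\ast(x)-t$ for $0\leq t\leq F^\ast(x)$. Therefore
\[
  \frac{F^\ast(x)^3}{3}
  \leq\int_0^{A(x)}|G_t(x)|^2\,dt
  \leq(1+A(x))^2\int_0^\infty\frac{|G_t(x)|^2}{(1+t)^2}\,dt.
\]
Call the last integral $V(x)$. Then $\int V\leq\beta^2$ and
$F^\ast\leq(3V)^{1/3}(1+A)^{2/3}$. H\"older's inequality on $E$ finishes the
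proof.
\end{proof}

\section{An oscillation estimate for bounded angular kernels}
\label{sec:osc}

Write $\osc_Qw:=\sup_{y,z\in Q}|w(y)-w(z)|$. For an integer $s\geq1$, define
\[
  \mathcal O_s^\Phi u(x)
  :=\sup_{Q\in\mathcal D,\ Q\ni x}\osc_Q\bigl(K^\Phi_{s_Q+s}*u\bigr).
\]
We use this when $u$ is bounded, or when $\Phi$ is bounded and $u\in L^2$.
In both cases the convolutions are continuous.

\begin{lem}\label{lem:osc}
For $\Phi\in L^\infty(S^{d-1})$, $u\in L^2(\R^d)$, and $s\geq1$,
\[
  \|\mathcal O_s^\Phi u\|_2\lesssim2^{-s/3}\|\Phi\|_\infty\|u\|_2.
\]
\end{lem}

\begin{proof}
Assume $\|\Phi\|_\infty=1$, and put $\delta:=2^{-2s/3}$. Let $\{e_v\}$ be a
maximal $\delta$-separated subset of $S^{d-1}$. Partition the sphere into
measurable sets $\Sigma_v\subset\{|\theta-e_v|\leq\delta\}$, and define
\[
  K_j^v:=K_j^{\Phi\one_{\Sigma_v}},
  \qquad
  \Gamma_v:=\{\xi:|\xi\cdot e_v|\leq2\delta|\xi|\},
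  \qquad
  \widehat{u_v}:=\one_{\Gamma_v}\widehat u.
\]
The caps of radius $\delta/2$ about the $e_v$ are disjoint, so there are
$O(\delta^{1-d})$ indices $v$. A given $\xi\neq0$ lies in $O(\delta^{2-d})$
of the cones $\Gamma_v$, since the corresponding caps lie in the band
$\{|\theta\cdot\xi|\leq3\delta|\xi|\}$, of measure $O(\delta)$. By
Cauchy--Schwarz and Plancherel,
\begin{equation}\label{eq:cones}
  \sum_v\|u_v\|_2\lesssim\delta^{(1-d)/2}\delta^{(2-d)/2}\|u\|_2
  =\delta^{3/2-d}\|u\|_2.
\end{equation}
We estimate separately the oscillations of the two terms in
\[
  K_j^\Phi*u=\sum_vK_j^v*u_v+w_j,
  \qquad w_j:=\sum_vK_j^v*(u-u_v).
\]

\smallskip\noindent\emph{The first term.}
Let $Z_v$ be the cylinder centered at $0$ with axis $e_v$, half-length
$1+\sqrt d$, and radius $(1+\sqrt d)\delta$. Let $M_vu(x)$ be the supremum
of the averages of $|u|$ over $x+\rho Z_v$, $\rho>0$. A linear change of
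variables and the Hardy--Littlewood theorem give
$\|M_v\|_{L^2\to L^2}\lesssim1$. If $x,y\in Q$ and $j=s_Q+s$, then
$|x-y|\leq\sqrt d\,2^j\delta$. So $K_j^v(y-\cdot)$ vanishes outside
$x+2^jZ_v$, and since it is $O(2^{-jd})$,
\[
  |K_j^v*u_v(y)|\lesssim\delta^{d-1}M_vu_v(x).
\]
The first term thus contributes at most $C\delta^{d-1}\sum_vM_vu_v$ to
$\mathcal O_s^\Phi u$. By \eqref{eq:cones}, the $L^2$ norm of this function
is $\lesssim\delta^{1/2}\|u\|_2=2^{-s/3}\|u\|_2$.

\smallskip\noindent\emph{The second term.}
In polar coordinates,
\[
  \widehat{K_j^v}(\xi)
  =c_d\int_{\Sigma_v}\Phi(\theta)\int_0^\infty
     e^{-2\pi i2^jt\,\theta\cdot\xi}\,\psi(t)\frac{dt}t\,d\sigma(\theta).
\]
If $\xi\notin\Gamma_v$ and $\theta\in\Sigma_v$, then
$|\theta\cdot\xi|\geq\delta|\xi|$. The Fourier transform of $\psi(t)/t$
decays rapidly and $\sum_v\sigma(\Sigma_v)=1$, so
\[
  |\widehat{w_j}(\xi)|\lesssim(1+2^j\delta|\xi|)^{-d-1}|\widehat u(\xi)|.
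\]
The Sobolev embedding $H^d\subset L^\infty$ and the Poincar\'e inequality on
the unit cube give, after scaling,
\[
  |Q|(\osc_Qw)^2\lesssim\sum_{k=1}^d\ell(Q)^{2k}\int_Q|\nabla^kw|^2.
\]
Bounding the supremum over $Q$ by a square sum and using Plancherel, we get
\begin{align*}
  \int\sup_{Q\ni x}(\osc_Qw_{s_Q+s})^2\,dx
  &\leq\sum_{j\in\mathbb Z}\ \sum_{s_Q=j-s}|Q|(\osc_Qw_j)^2\\
  &\lesssim\sum_{k=1}^d\Bigl(\frac{2^{-s}}{\delta}\Bigr)^{2k}
     \int\sum_{j\in\mathbb Z}
     \frac{(2^j\delta|\xi|)^{2k}}{(1+2^j\delta|\xi|)^{2d+2}}
     |\widehat u(\xi)|^2\,d\xi.
\end{align*}
The last sum over $j$ is $O(1)$, and $2^{-s}/\delta=2^{-s/3}$. Hence the
right side is $\lesssim2^{-2s/3}\|u\|_2^2$, as required.
\end{proof}

\section{Sparse domination}\label{sec:sparse}

Let $f,g\geq0$ be bounded and compactly supported, and fix a smallest scale
$m\in\mathbb Z$. For $P\in\mathcal D$, define
\[
  T_Pf:=\one_P\max_{m\leq k\leq s_P}
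  \Bigl(\Bigl|\sum_{j=k}^{s_P}K_j^\Omega*f\Bigr|+K_k^{|\Omega|}*f\Bigr),
\]
with $T_Pf=0$ if $s_P<m$. The second summand accounts for the error in
\eqref{eq:sharp}. The theorem will follow by iterating the next estimate.

\begin{prop}\label{prop:local}
Every $P\in\mathcal D$ has a family $\mathcal Q=\mathcal Q(P)$ of disjoint
dyadic subcubes, independent of $m$, such that
$\sum_{Q\in\mathcal Q}|Q|\leq|P|/2$ and
\[
  \int(T_Pf)\,g
  \leq Cp'|P|\langle f\rangle_{3P}\langle g\rangle_{p,P}
     +\sum_{Q\in\mathcal Q}\int(T_Qf)\,g.
\]
\end{prop}

We prove this in Sections~\ref{sub:stop}--\ref{sub:sum}. Both sides involve
only the values of $f$ on $3P$, so we may assume that $f$ vanishes
elsewhere. If either average is zero, take $\mathcal Q=\emptyset$.
Otherwise, normalize so that
$\langle f\rangle_{3P}=\langle g\rangle_{p,P}=1$.

\subsection{Stopping cubes}\label{sub:stop}

Let $L$ range over the maximal dyadic cubes with
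$\langle f\rangle_L>4\cdot9^d$. Then $\sum_L|3L|\leq|P|/4$. Each $L$ meets
$3P$ and is smaller than $P$, so $L\subset3P$. Put
\[
  b_L:=(f-\langle f\rangle_L)\one_L,\qquad
  b_i:=\sum_{s_L=i}b_L,\qquad b:=\sum_Lb_L,\qquad h:=f-b.
\]
The function $b$ is bounded, and as usual
\begin{equation}\label{eq:CZ}
  \int b_L=0,\qquad\|b_L\|_1\lesssim|L|,\qquad
  \sum_i\|b_i\|_1\lesssim|P|,\qquad|h|\lesssim\one_{3P}\ \text{a.e.}
\end{equation}

Let $\mathcal Q$ consist of the maximal dyadic cubes $Q\subset P$ such that
either $\langle g^p\rangle_Q>4$ or $Q\subset3L$ for some $L$. Each condition
accounts for measure at most $|P|/4$, so $\sum_Q|Q|\leq|P|/2$. Call a dyadic
cube $R\subset P$ \emph{free} if it is contained in no member of
$\mathcal Q$. The cube $P$ and the parents of the cubes in $\mathcal Q$ are
free. Every free cube $R$ satisfies
\begin{equation}\label{eq:free}
  \langle g^p\rangle_R\leq4,
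  \qquad\text{and}\qquad
  s_L<s_R\ \text{ whenever }L\cap3R\neq\emptyset.
\end{equation}
Indeed, if $L$ meets $3R$ and $s_L\geq s_R$, then $R\subset3L$. The first
property and Lebesgue differentiation give
\begin{equation}\label{eq:g}
  \langle g\rangle_Q\leq2^{d+2}\quad(Q\in\mathcal Q),
  \qquad
  g\leq4\ \text{ a.e. on }P\setminus\textstyle\bigcup\mathcal Q.
\end{equation}

\subsection{Expansion of the localized operator}

We may assume $s_P\geq m$. For $x\in P$, let $J(x)$ be the set of integers
$k\in[m,s_P]$ for which the dyadic cube of side $2^k$ containing $x$ is
free. This condition means $k>s_Q$ if $x\in Q\in\mathcal Q$, and it always
holds if $x\notin\bigcup\mathcal Q$. For $s\geq1$, define on $P$
\[
  B_s^\Phi(x):=\max_{k\in J(x)}
     \Bigl|\sum_{j=k}^{s_P}K_j^\Phi*b_{j-s}(x)\Bigr|,
  \qquad
  W_s^\Phi:=B_s^\Phi+\mathcal O_s^\Phi h.
\]
These functions are subadditive in $\Phi$.

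\begin{lem}\label{lem:expand}
We have
\[
  \int(T_Pf)\,g\leq\sum_{Q\in\mathcal Q}\int(T_Qf)\,g+C|P|
  +\sum_{s\geq1}\int_P\bigl(W_s^\Omega+2W_s^{|\Omega|}\bigr)g.
\]
\end{lem}

\begin{proof}
Write $U^\Phi u(x):=\max_{k\in J(x)}|\sum_{j=k}^{s_P}K_j^\Phi*u(x)|$, and
consider an index $k$ in the definition of $T_Pf(x)$. If $k\notin J(x)$,
then $x\in Q\in\mathcal Q$ and $k\leq s_Q$. Splitting the sum at $s_Q$
bounds the $k$th expression by $U^\Omega f(x)+T_Qf(x)$. If $k\in J(x)$, it
is at most $U^\Omega f(x)+C+2U^{|\Omega|}b(x)$, because
$K_k^{|\Omega|}*h=O(1)$ and $K_k^{|\Omega|}*b$ is the difference of the sums
starting at $k$ and at $k+1$. Thus, on $P$,
\[
  T_Pf\leq\sum_{Q\in\mathcal Q}T_Qf+C
     +U^\Omega h+U^\Omega b+2U^{|\Omega|}b.
\]
For $j\in J(x)$, \eqref{eq:free} gives
$K_j^\Phi*b(x)=\sum_{s\geq1}K_j^\Phi*b_{j-s}(x)$. Hence
$U^\Phi b\leq\sum_{s\geq1}B_s^\Phi$.

For the good part, let
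$H:=\max_{m\leq k\leq s_P}|\sum_{j=k}^{s_P}K_j^\Omega*h|$. By
\eqref{eq:sharp} we have $H\leq2T_\Omega^\ast h+C$, so \eqref{eq:L2} and
\eqref{eq:CZ} give $\int_PH\lesssim|P|$. Outside $\bigcup\mathcal Q$ we have
$U^\Omega h=H$. If $x,y\in Q\in\mathcal Q$, then every $j\in J(x)$ exceeds
$s_Q$, and
\[
  |K_j^\Omega*h(x)-K_j^\Omega*h(y)|\leq\mathcal O^\Omega_{j-s_Q}h(x).
\]
Summing in $j$ and averaging in $y$ gives
$U^\Omega h\leq\langle H\rangle_Q+\sum_{s\geq1}\mathcal O_s^\Omega h$ on
$Q$. By \eqref{eq:g},
\[
  \int_P(U^\Omega h)\,g
  \leq2^{d+2}\int_PH+\sum_{s\geq1}\int_P(\mathcal O_s^\Omega h)\,g.
\]
Since $\int_Pg\leq|P|$, the lemma follows.
\end{proof}

\subsection{Estimates at a fixed scale separation}

We need one estimate that uses only the size of the kernel, and one that
decays in $s$. Neither requires $\Phi$ to have mean zero.

\begin{lem}\label{lem:fixed}
For $s\geq1$, $1\leq r<\infty$, and measurable $u\geq0$,
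\begin{align}
  \int_PW_s^\Phi\,u
  &\lesssim\|\Phi\|_{r'}\,|P|\sup_{R\ \mathrm{free}}\langle u\rangle_{r,R},
  \label{eq:positive}\\
  \int_PW_s^\Phi
  &\lesssim2^{-2s/9}\|\Phi\|_\infty|P|.
  \label{eq:decay}
\end{align}
\end{lem}

\begin{proof}
Since $\mathcal O_s^\Phi h\lesssim\|\Phi\|_1$ and $P$ is free, the function
$\mathcal O_s^\Phi h$ satisfies \eqref{eq:positive}. It satisfies
\eqref{eq:decay} by Lemma~\ref{lem:osc} and Cauchy--Schwarz. It remains to
treat $B_s^\Phi$.

By the inequalities of H\"older and Young and by \eqref{eq:size},
\begin{align*}
  \int_PB_s^\Phi\,u
  &\leq\sum_{R\ \mathrm{free}}
     \int_R\bigl|K_{s_R}^\Phi*(b_{s_R-s}\one_{3R})\bigr|\,u\\
  &\lesssim\|\Phi\|_{r'}\sum_{R\ \mathrm{free}}
     \|b_{s_R-s}\one_{3R}\|_1\langle u\rangle_{r,R}.
\end{align*}
The cubes $3R$ of one scale overlap at most $3^d$ times, so \eqref{eq:CZ}
gives \eqref{eq:positive}.

For \eqref{eq:decay}, assume $\|\Phi\|_\infty=1$. For the finitely many
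dyadic cubes $R\subset3P$ with $m\leq s_R\leq s_P$, put
\[
  F_{3R}:=K_{s_R}^\Phi*(b_{s_R-s}\one_R)
  =\sum_{L\subset R,\ s_L=s_R-s}K^\Phi_{s_L+s}*b_L.
\]
Then $|F_{3R}|\leq a_{3R}\one_{3R}$ with
$a_{3R}:=C\langle b_{s_R-s}\rangle_R$, and $\sum_Ra_{3R}|3R|\lesssim|P|$ by
\eqref{eq:CZ}. Let $\check\Phi(\theta):=\Phi(-\theta)$, let $c_R\in[0,1]$,
and let $u\in L^2$ be arbitrary. Each atom $b_L$ occurs in at most one
$F_{3R}$ and has mean zero, so
\begin{align*}
  \Bigl|\int u\sum_Rc_RF_{3R}\Bigr|
  &\leq\sum_L\Bigl|\int b_L\,\bigl(K^{\check\Phi}_{s_L+s}*u\bigr)\Bigr|
   \lesssim\sum_L|L|\osc_L\bigl(K^{\check\Phi}_{s_L+s}*u\bigr)\\
  &\leq\int_{3P}\mathcal O_s^{\check\Phi}u
   \lesssim2^{-s/3}|P|^{1/2}\|u\|_2,
\end{align*}
by Lemma~\ref{lem:osc}. Thus Lemma~\ref{lem:path} applies, with
$\beta=C2^{-s/3}|P|^{1/2}$ and $E=P$, to each of the $3^d$ nested families
into which the cubes $3R$ split. Since
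$K_j^\Phi*b_{j-s}=\sum_{s_R=j}F_{3R}$ for $m\leq j\leq s_P$, the function
$B_s^\Phi$ is at most the sum of the $3^d$ corresponding functions
$F^\ast$. Therefore
\[
  \int_PB_s^\Phi\lesssim\bigl(2^{-2s/3}|P|\bigr)^{1/3}|P|^{2/3}
  =2^{-2s/9}|P|.\qedhere
\]
\end{proof}

\subsection{Summation over the separations}\label{sub:sum}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\Phi$ be $\Omega$ or $|\Omega|$. By Lemma~\ref{lem:expand}, it suffices
to show that $\sum_{s\geq1}\int_PW_s^\Phi g\lesssim p'|P|$. Put
\[
  \lambda_s:=2^{s/(9p')},\qquad\tau_s:=2^{2s/(9p)},
  \qquad\text{so that}\qquad
  2^{-2s/9}\tau_s=\tau_s^{1-p}=\lambda_s^{-2}.
\]
Write $\Phi=\Phi'+\Phi''$ with $|\Phi'|=\min(|\Omega|,\lambda_s)$ and
$|\Phi''|=(|\Omega|-\lambda_s)_+$. Since $g\leq\tau_s+\tau_s^{1-p}g^p$,
\[
  W_s^\Phi g\leq\tau_sW_s^{\Phi'}+\tau_s^{1-p}W_s^{\Phi'}g^p+W_s^{\Phi''}g.
\]
Apply \eqref{eq:decay} to the first term, \eqref{eq:positive} with $r=1$ to
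the second, and \eqref{eq:positive} with $r=p$ to the third. In view of
\eqref{eq:free}, this gives
\[
  \frac1{|P|}\int_PW_s^\Phi g
  \lesssim\lambda_s^{-1}+\|\Phi''\|_{p'}
  \leq\lambda_s^{-1}+\int_{\lambda_s}^\infty\mu_\Omega(t)^{1/p'}\,dt.
\]
The last step is Minkowski's inequality for
$|\Phi''|=\int_{\lambda_s}^\infty\one_{\{|\Omega|>t\}}\,dt$. Now
$\sum_{s\geq1}\lambda_s^{-1}\leq9p'/\log2$, and for $t>1$ at most
$9p'\log_2t$ integers $s\geq1$ have $\lambda_s<t$. By \eqref{eq:H},
\[
  \frac1{|P|}\sum_{s\geq1}\int_PW_s^\Phi g
  \lesssim p'\Bigl(1+\int_1^\infty\mu_\Omega(t)^{1/p'}\log t\,dt\Bigr)
  \leq2p'.\qedhere
\]
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $f,g\geq0$, and choose $n$ so that both are supported in
$\{|x|<2^{n-2}\}$. Let $\mathcal P_0$ consist of the $2^d$ dyadic cubes of
side $2^n$ that tile $[-2^n,2^n)^d$, and put
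\[
  \mathcal P_{i+1}:=\bigcup_{P\in\mathcal P_i}\mathcal Q(P),
  \qquad\mathcal P:=\bigcup_{i\geq0}\mathcal P_i.
\]
The family $\mathcal P$ does not depend on $m$, and the sets
$E_P=P\setminus\bigcup\mathcal Q(P)$ show that it is $1/2$-sparse.

On the support of $g$, the functions $K_j^\Omega*f$ and $K_j^{|\Omega|}*f$
vanish for $j>n$. There, \eqref{eq:sharp} gives
\[
  \sup_{\varepsilon\geq2^{m-1}}|T_{\Omega,\varepsilon}f|
  \leq2\sum_{P\in\mathcal P_0}T_Pf.
\]
Integrate against $g$ and iterate Proposition~\ref{prop:local}. The
iteration ends because $T_Pf=0$ for $P\in\mathcal P_i$ once $i>n-m$. Letting
$m\to-\infty$, we obtain by monotone convergence
\[
  \int(T_\Omega^\ast f)\,g
  \lesssim p'\sum_{P\in\mathcal P}
     |P|\langle f\rangle_{3P}\langle g\rangle_{p,P}
  \leq p'\sum_{P\in\mathcal P}
     |3P|\langle f\rangle_{3P}\langle g\rangle_{p,3P}.
\]
By Lemma~\ref{lem:split}, the last sum splits into $4\cdot9^d$ forms
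$\Lambda_{\mathcal S,p}(f,g)$ over $1/2$-sparse families.

In general, replace $g$ by $|g|$, and apply this to the positive and
negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$, each of
which is at most $|f|$. Then $\int(T_\Omega^\ast f)|g|$ is at most $Cp'$
times a sum of $16\cdot9^d$ forms $\Lambda_{\mathcal S,p}(f,g)$ over
$1/2$-sparse families. The family with the largest form satisfies the
required estimate.
\end{proof}

\end{document}
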